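\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\per}{\mathrm{per}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Fourth order Helmholtz equation with low powers]{A fourth order nonlinear Helmholtz equation with low powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct decaying real solutions with nonzero farfield of
$$
\Delta^2u-\beta\Delta u+\alpha u=\Gamma|u|^{p-2}u\quad\text{in }\R^N
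$$
in the Helmholtz regime. For $\alpha\neq0$ we lower the known threshold for $p$ in every dimension. If $\Gamma$ is merely bounded, it suffices that $p-1$ exceed the Strauss exponent, and this is sharp for general nonlinearities of the same growth. If $\Gamma$ is periodic and nonresonant, we go below the Strauss exponent. In the plane we then reach the optimal range $p>4$, together with sharp pointwise decay.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with real-valued solutions, decaying at infinity, of the mixed dispersion equation
\begin{equation}\label{eq:main}
Lu:=\Delta^2u-\beta\Delta u+\alpha u=\Gamma|u|^{p-2}u\quad\text{in }\R^N.
\end{equation}
They describe standing waves of the fourth order Schr\"odinger equation studied by Karpman and Shagalov \cite{KS} and by Fibich, Ilan and Papanicolaou \cite{FIP}. We work in the Helmholtz regime, that is, we assume:
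\begin{itemize}
\item[(A1)] $N\ge2$ and $\alpha<0$; or $N\geq 2$, $\alpha>0$ and $\beta<-2\sqrt\alpha$; or $N\ge3$, $\alpha=0$ and $\beta<0$.
\end{itemize}
Then $L=(-\Delta-a_1)(-\Delta-a_2)$ with $a_{1,2}=\frac12(-\beta\pm\sqrt{\beta^2-4\alpha})$ and $a_1>0$. We put $J=\{j:a_j>0\}$ and $\kappa_j=\sqrt{a_j}$ for $j\in J$. Free waves decay no faster than $|x|^{(1-N)/2}$, so the natural range in which to look for solutions $u\in L^p(\R^N)$ is $p>\frac{2N}{N-1}$. The question is how much of this range can be reached.

Let us recall what is known. Bonheure, Casteras and Mandel \cite[Theorem 1.1]{BCM} adapted the dual variational method of Ev\'equoz and Weth \cite{EW,Ev} to \eqref{eq:main}. For bounded $\Z^N$-periodic $\Gamma$ with $\inf\Gamma>0$ and
\begin{equation}\label{eq:BCM}
\frac{2(N+1)}{N-1}<p<\frac{2N}{(N-4)_+},
\end{equation}
their theorem gives a nontrivial solution in $W^{4,m}(\R^N)$, $p\le m<\infty$. Its farfield is $\Real U_f$, where $f=\Gamma|u|^{p-2}u$ and
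$$
U_f(x):=\sqrt{\frac\pi2}\sum_{j\in J}\frac{(-1)^{j-1}\kappa_j^{\frac{N-3}2}}{a_1-a_2}\,
\frac{e^{i(\kappa_j|x|-\frac{N-3}4\pi)}}{|x|^{\frac{N-1}2}}\,\hat f\Big(\kappa_j\frac x{|x|}\Big).
$$
If $N=3$ and $\alpha=0$, the term $-(4\pi a_1|x|)^{-1}\int f$ is added to $U_f$. The lower bound in \eqref{eq:BCM} is the Stein--Tomas exponent, and the recent concentration results in \cite{CYZZ} also stay above it.

Mandel \cite[Theorem 2]{M} went below this exponent by refining a fixed point argument of Guti\'errez \cite{Gu}. For $\alpha\ne0$ and any bounded $\Gamma$, he found a solution near each small smooth Herglotz wave provided that
$$
p>p_M:=2+\frac{4N}{N^2-1}.
$$
He obtained the pointwise decay $|x|^{(1-N)/2}$ when $p>\frac{3N-1}{N-1}$. To our knowledge, $p_M$ is the best available threshold for bounded or periodic $\Gamma$, even for the second order equation. Smaller exponents have been treated when $\Gamma$ decays or has rotational symmetries, see \cite{MMP,M,WY} and \cite[Remark 3.1]{BCM}.

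We lower the threshold in all dimensions. Our argument applies to
\begin{equation}\label{eq:gen}
Lu=\Gamma F(u)\quad\text{in }\R^N
\end{equation}
and thus to \eqref{eq:main}. We use the following hypotheses.
\begin{itemize}
\item[(A2)] $\Gamma\in L^\infty(\R^N;\R)$, and $F:\R\to\R$ satisfies $F(0)=0$ and
$$|F(y)-F(z)|\le C(|y|+|z|)^{p-2}|y-z|\quad\text{for }|y|,|z|\le1.$$
\item[(A3)] $\Gamma=\sum_{k\in2\pi\Z^N}c_ke^{ik\cdot x}$ is $\Z^N$-periodic, and $c_k=0$ whenever $|k|=\kappa_j$ for some $j\in J$.
\end{itemize}
No sign or smoothness of $\Gamma$ is required. If $a_1,a_2\notin4\pi^2\N$, then every periodic $\Gamma$ satisfies (A3). We define two exponents by
\begin{align*}
p_S&:=2+s_S,&& s_S\text{ the positive root of }(N-1)s^2+(N-3)s-4,\\
p_\per&:=2+s_\per,&& s_\per\text{ the smaller root of }(N-1)s^2-N(N+1)s+4N.
\end{align*}
Thus $p_S-1$ is the Strauss exponent \cite{St} of the Schr\"odinger equation in $N-1$ space dimensions. One has $\frac{2N}{N-1}\le p_\per<p_S<p_M$ for all $N\geq2$, see Section \ref{sec:ex}. The rounded values in low dimensions are:
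$$
\begin{array}{c|cc|cc|c}
N&\frac{2(N+1)}{N-1}&p_M&p_S&p_\per&\frac{2N}{N-1}\\ \hline
2&6&4.667&4.562&4&4\\
3&4&3.5&3.414&3.268&3\\
4&3.333&3.067&3&2.930&2.667\\
5&3&2.833&2.781&2.740&2.5
\end{array}
$$

Let $\Sp$ be the unit sphere of $\R^N$. Let $\mathcal H$ be the space of all $h=(h_j)_{j\in J}$ with $h_j\in C^N(\Sp;\mathbb C)$ and $h_j(-\omega)=\overline{h_j(\omega)}$, with the $C^N$-norm $\|h\|$. The Herglotz wave
$$
\phi_h(x):=\sum_{j\in J}\int_\Sp e^{i\kappa_jx\cdot\omega}h_j(\omega)\,d\omega
$$
is real-valued and solves $L\phi_h=0$. We can now state our main theorem.

\begin{thm}\label{thm:main}
Assume (A1), (A2) and one of the following conditions:
\begin{itemize}
\item[(i)] $\alpha\ne0$, (A3) holds and $p>p_\per$;
\item[(ii)] $\alpha\ne0$ and $p>p_S$;
\item[(iii)] $\alpha=0$ and $p>\frac{2(N+1)}{N-1}$.
\end{itemize}
Then there are $\eps_0,c>0$ and pairwise distinct real solutions $u_h$ of \eqref{eq:gen}, indexed by $h\in\mathcal H$ with $\|h\|\le\eps_0$, such that
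$$
u_h\in W^{4,m}(\R^N)\cap C^{3,\gamma}(\R^N)\quad\text{for all }m\in\big(\tfrac{2N}{N-1},\infty\big),\ \gamma\in(0,1).
$$
In particular this holds for all $m\in[p,\infty)$. With $f=\Gamma F(u_h)$ we have
\begin{equation}\label{eq:far}
\lim_{R\to\infty}\frac1R\int_{B_R}|u_h-\phi_h-\Real U_f|^2\,dx=0,\qquad
\lim_{R\to\infty}\frac1R\int_{B_R}u_h^2\,dx\ge c\|h\|_{L^2(\Sp)}^2.
\end{equation}
If $N=2$ and (i) holds, then also $|u_h(x)|\le C\|h\|(1+|x|)^{-1/2}$.
\end{thm}

For $N=2$ the range $p>4$ in (i) is optimal. Indeed, if $u\in L^p(\R^N)$ with $2\le p\le\frac{2N}{N-1}$, then H\"older's inequality gives $\frac1R\int_{B_R}u^2\to0$, so $u$ cannot have a nonzero farfield. In the plane, \cite{BCM} requires $p>6$, while \cite{M} requires $p>14/3$ for existence and $p>5$ for pointwise decay.

The exponent in (ii) is also optimal in the class (A2), except possibly for the endpoint. For $b=(b_j)_{j\in J}$ with $b_j\in L^2(\Sp;\mathbb C)$, write
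$$
W_b(x):=|x|^{\frac{1-N}2}\sum_{j\in J}\Real\Big(e^{i(\kappa_j|x|-\frac{N-3}4\pi)}\,b_j\big(\tfrac x{|x|}\big)\Big).
$$

\begin{thm}\label{thm:non}
Assume (A1), $\alpha\neq0$ and $2<p<p_S$. Let $u$ be a bounded real solution of
$$Lu=\cos(\kappa_1x_1)|u|^{p-1}\quad\text{in }\R^N.$$
If $\frac1R\int_{B_R}|u-W_b|^2\to0$ as $R\to\infty$, then $b=0$.
\end{thm}

Taking $\kappa_1=2\pi$ shows that the condition on $c_k$ in (A3) cannot be dropped from (i) for general $F$.

We point out what is not proved here. The hypotheses of Theorem \ref{thm:main} cover all those of \cite[Theorem 1.1]{BCM}, but our solutions are small and contain a free wave $\phi_h$, like those of \cite{M}. We do not obtain nontrivial solutions without this term outside the range \eqref{eq:BCM}. We do not claim that $p_\per$ is optimal for $N\ge3$. Finally, Theorem \ref{thm:non} concerns an even nonlinearity and does not show that $p_S$ is optimal for \eqref{eq:main} itself.

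Let us describe the method. We solve the integral equation of \cite{Gu,M}, but we estimate the resolvent between pairs of dyadic annuli instead of between Lebesgue spaces on $\R^N$. This gives a stationary version of the $L^{p'}$--$L^p$ argument of Strauss \cite{St} and proves (ii). To go further, we propagate fractional regularity with respect to rotations. Here we follow the use of fractional weighted regularity for Schr\"odinger equations below the Strauss exponent \cite{GOV,NO}. Angular regularity of integer order was applied to nonlinear Helmholtz equations in \cite{GHSZ}, above the Stein--Tomas exponent and for coefficients that are smooth at infinity.

The difficulty is that a periodic coefficient has no angular regularity at infinity. The new ingredient is Lemma \ref{lem:bragg}. It shows that, after restriction of the Fourier transform to the spheres $|\xi|=\kappa_j$, multiplication by $\Gamma$ nevertheless preserves up to half an angular derivative. Theorem \ref{thm:non} is proved by the test function method, in the spirit of \cite{IW,ISW}.

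The paper is organized as follows. Section \ref{sec:pre} provides trace estimates and an angular frequency decomposition. The resolvent estimates are proved in Section \ref{sec:res}, and the solutions are constructed in Section \ref{sec:ex}. In Section \ref{sec:qual} we complete the proof of Theorem \ref{thm:main} and prove Theorem \ref{thm:non}.

\section{Preliminaries}\label{sec:pre}

We write $d=N-1$, $\jb x=(1+|x|^2)^{1/2}$, $q'=q/(q-1)$ and $\hat f(\xi)=(2\pi)^{-N/2}\int e^{-ix\cdot\xi}f(x)\,dx$. In sums and suprema, $R,R',D,\lambda,\mu$ run through $\{1,2,4,\dots\}$. Constants implied by $\lesssim$ never depend on these parameters. We set $A_1=B_1$, $A_R=B_R\setminus B_{R/2}$ for $R\ge2$, $f_R=1_{A_R}f$, and
$$
\|u\|_{X_r}:=\sup_R R^{\frac d2-\frac Nr}\|u\|_{L^r(A_R)}\qquad(2\le r\le\infty).
$$
H\"older's inequality gives the continuous embeddings $X_r\subset X_q$ for $q\le r$ and $X_r\subset L^m(\R^N)$ for $\frac{2N}d<m\le r$. Moreover, $\frac1R\int_{B_R}|u|^2\lesssim\|u\|_{X_2}^2$ for all $R\ge1$.

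Let $g_a$ be the fundamental solution of $-\Delta-a$ that is outgoing for $a>0$ and decaying for $a\le0$. As in \cite{BCM}, we put
$$
\bR f:=\frac{\Real(g_{a_1}-g_{a_2})}{a_1-a_2}*f.
$$
This right inverse of $L$ is the Fourier multiplier with symbol $\mathrm{p.v.}\,1/\Pi(|\xi|)$, where $\Pi(t)=(t^2-a_1)(t^2-a_2)$. We use two known asymptotic results. First, for real $f\in C_c^\infty(\R^N)$,
\begin{equation}\label{eq:fartest}
\bR f(x)=\Real U_f(x)+o(|x|^{-d/2})\quad\text{as }|x|\to\infty,
\end{equation}
see \cite{EW,Ev} and \cite[Section 5.2]{BCM}. Second, by stationary phase (see \cite[Proposition 1]{M}), every $h\in\mathcal H$ satisfies
\begin{equation}\label{eq:herg}
\|\phi_h\|_{X_\infty}\lesssim\|h\|_{C^{N-1}},\qquad
\frac1R\int_{B_R}|\phi_h-W_b|^2\to0\quad\text{with }b_j=-2i\Big(\frac{2\pi}{\kappa_j}\Big)^{d/2}h_j.
\end{equation}

Let $\Omega=(x_i\partial_j-x_j\partial_i)_{i<j}$ be the family of rotation fields, so that $|\Omega u|=|x\wedge\nabla u|$. They commute with the Fourier transform. For $k\neq0$ and $\omega\in\Sp$, let $w_k(\omega)=|\omega\wedge k|/|k|$ be the sine of the angle between $\omega$ and $k$. In this section, $t$ ranges over a fixed compact set $I\subset(0,\infty)$.

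\begin{lem}\label{lem:trace}
Let $v\in L^2(\R^N)$ vanish outside $B_R$. Then
\begin{equation}\label{eq:T1}
\sum_{k\in2\pi\Z^N}\int_\Sp|\hat v(t\omega-k)|^2\,d\omega\lesssim R\|v\|_2^2.
\end{equation}
If also $\Omega v\in L^2(\R^N)$, then
\begin{equation}\label{eq:T2}
\sum_{k\in2\pi\Z^N\setminus\{0\}}\int_\Sp w_k(\omega)|\hat v(t\omega-k)|^2\,d\omega\lesssim\|v\|_2\big(\|v\|_2+\|\Omega v\|_2\big).
\end{equation}
\end{lem}

\begin{proof}
Let $V=\hat v$ and let $\mathcal B_k$ be the ball with center $-k$ and radius $1+\max I$. These balls have bounded overlap. By the trace inequality for $W^{1,1}$ applied to $|V|^2$, the $k$-th term in \eqref{eq:T1} is at most $C\int_{\mathcal B_k}|V|(|V|+|\nabla V|)$. Since $\|\nabla V\|_2\le R\|v\|_2$, we obtain \eqref{eq:T1}.

Now fix $k\ne0$ and choose orthonormal coordinates with $k=|k|e_1$. Let $\Sigma=t\Sp-k$. For $j\ge2$, let $\rho_\varphi$ be the rotations generated by $X=\xi_1\partial_j-\xi_j\partial_1$. At $\xi=t\omega-k$, the component of $X$ normal to $\Sigma$ is $-|k|\omega_j$. Hence the map $(\xi,\varphi)\mapsto\rho_\varphi\xi$ on $\Sigma\times[0,2\pi)$ has Jacobian $|k||\omega_j|$. Its multiplicity is at most two almost everywhere, because $|\xi+k|^2=|\xi|^2+|k|^2+2|k|\xi_1$ takes each value at most twice on a nontrivial orbit. For $Z\in C^1_c(\R^N)$ we have $|Z(\xi)|\le\int_0^{2\pi}(|XZ|+|Z|)(\rho_\varphi\xi)\,d\varphi$. The area formula therefore gives
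$$
|k|\int_\Sigma|\omega_j||Z|\le2\int_{\R^N}\big(|XZ|+|Z|\big).
$$
Take $Z=\zeta(\cdot+k)|V|^2$, with a fixed $\zeta\in C_c^\infty(\mathcal B_0)$ equal to $1$ for $|\xi|\le\max I$. Then
$$|XZ|+|Z|\lesssim1_{\mathcal B_k}\big(|V||\Omega V|+|k||V|^2\big).$$
We divide by $|k|\ge2\pi$ and sum over $j$. This bounds the $k$-th term in \eqref{eq:T2} by $C\int_{\mathcal B_k}|V|(|V|+|\Omega V|)$, and summation over $k$ finishes the proof.
\end{proof}

Put $E_tb(x)=\int_\Sp e^{itx\cdot\omega}b(\omega)\,d\omega$. The term $k=0$ in \eqref{eq:T1} is the classical Agmon--H\"ormander trace estimate. By duality, and by interpolation with the trivial bound on $L^1$, it gives
\begin{equation}\label{eq:AH}
\|E_tb\|_{L^2(B_R)}\lesssim R^{1/2}\|b\|_{L^2(\Sp)},\qquad
\|\widehat{f_R}(t\,\cdot)\|_{L^2(\Sp)}\lesssim R^{1/q}\|f_R\|_{q'}\quad(q\ge2).
\end{equation}

We next introduce an angular frequency decomposition based on Jackson's kernel. For $\rho\in SO(N)$, let $|\rho|$ be the Hilbert--Schmidt norm of $\rho-\mathrm{Id}$, and put $Q_\rho u=u\circ\rho-u$. Integration along a one-parameter subgroup shows that
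\begin{equation}\label{eq:diff}
\|Q_\rho u\|_{L^q(A)}\lesssim|\rho|\,\|\Omega u\|_{L^q(A)}\quad\text{for }A=A_R\text{ or }A=\Sp.
\end{equation}
We say that a function has \emph{degree at most $n$} if its restriction to almost every sphere centered at $0$ is a sum of spherical harmonics of degree at most $n$. The Fourier transform preserves this property.

\begin{lem}\label{lem:ang}
There are probability densities $\Phi_\lambda$ on $SO(N)$ with $\int|\rho|\Phi_\lambda(\rho)\,d\rho\lesssim\lambda^{-1}$ such that the operators
$$S_\lambda u=\int_{SO(N)}(u\circ\rho)\,\Phi_\lambda(\rho)\,d\rho$$
commute with each other and $S_\lambda u$ has degree at most $N^2\lambda$. Moreover, if $b\in L^2(\Sp)$ has degree at most $N^2\mu$, then
\begin{equation}\label{eq:bern}
|E_tb(x)|\lesssim(\mu/\jb x)^{d/2}\|b\|_{L^2(\Sp)}.
\end{equation}
\end{lem}

\begin{proof}
Define $\vartheta\in[0,\pi]$ by $N\cos\vartheta=\tr\rho$. Then $|\rho|^2=2N(1-\cos\vartheta)$, so $\vartheta$ is comparable to $|\rho|$. Let $\Phi_\lambda$ be the normalized multiple of $(\sin(\lambda\vartheta/2)/\sin(\vartheta/2))^{2N^2}$. This expression is $\lesssim\min\{\lambda,\vartheta^{-1}\}^{2N^2}$, and it is comparable to $\lambda^{2N^2}$ for $\vartheta\le1/\lambda$. As $2N^2>\dim SO(N)+1$, the moment bound follows.

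The function $\Phi_\lambda$ is a polynomial in $\tr\rho$ of degree at most $N^2\lambda$. Hence $S_\lambda$ commutes with $O(N)$ and acts as a scalar on the spherical harmonics of each degree $\ell$. If $\rho_\varphi$ denotes the rotations of the $(x_1,x_2)$-plane, then
$$S_\lambda Y(\rho_\varphi e_1)=\int Y(\rho e_1)\Phi_\lambda(\rho\rho_{-\varphi})\,d\rho$$
is a trigonometric polynomial in $\varphi$ of degree at most $N^2\lambda$. The choice $Y=(\omega_1+i\omega_2)^\ell$ shows that the scalar vanishes for $\ell>N^2\lambda$.

The bound \eqref{eq:bern} is trivial for $|x|\le C\mu$. For a spherical harmonic $Y$ of degree $\ell$,
$$E_tY(x)=(2\pi)^{N/2}i^\ell(t|x|)^{1-N/2}J_{\ell+N/2-1}(t|x|)\,Y(x/|x|).$$
We also have the classical bound $|J_n(z)|\lesssim z^{-1/2}$, uniformly for $z\ge2n\ge0$. So if $|x|\ge C\mu$ with $C$ large, the function $E_tb(|x|\,\cdot)$ has $L^2(\Sp)$-norm $\lesssim|x|^{-d/2}\|b\|_{L^2(\Sp)}$. It has degree at most $N^2\mu$, so its supremum is at most $C\mu^{d/2}$ times this norm.
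\end{proof}

We put $S_{1/2}=0$, $P_\mu=S_\mu-S_{\mu/2}$ and $\mathcal Q_\mu=\{P_\mu\}\cup\{Q_\rho:|\rho|\le1/\mu\}$. These operators have norm at most $2$ on $L^q(A_R)$ and on $L^q(\Sp)$. They commute with the Fourier transform and with radial Fourier multipliers. By Lemma \ref{lem:ang} and \eqref{eq:diff},
\begin{equation}\label{eq:SQ}
\|\Omega S_\lambda g\|_2\lesssim\lambda\|g\|_2,\qquad
\|Qb\|_{L^2(\Sp)}\lesssim\mu^{-1}\|\nabla_\Sp b\|_{L^2(\Sp)}\quad(Q\in\mathcal Q_\mu,\ \mu\ge2).
\end{equation}

\section{Resolvent estimates}\label{sec:res}

Let $I\subset(0,\infty)$ be a union of disjoint compact intervals $I_j$ centered at $\kappa_j$, $j\in J$. If (A3) holds, we take them so short that
\begin{equation}\label{eq:gap}
\big|t\pm|k|\big|\gtrsim|k|\quad\text{whenever }t\in I,\ k\neq0,\ c_k\ne0.
\end{equation}
Choose $\zeta_j\in C_c^\infty(I_j)$ equal to $1$ near $\kappa_j$. Following \cite{Gu,EW,BCM}, we split $\bR=T+T_*$, where the nonresonant part $T_*$ has the radial symbol $(1-\sum_j\zeta_j)/\Pi$.

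If $\alpha\ne0$, this is a smooth symbol of order $-4$. Its kernel then satisfies $|K_*(x)|+|\nabla K_*(x)|\lesssim|x|^{2-N}\jb x^{-n}$ for every $n$. We use Young's inequality when $R$ and $R'$ are comparable, and the rapid decay otherwise. For $0\le\frac1{q'}-\frac1r<\frac2N$ and every $n$, this gives
\begin{equation}\label{eq:nonres}
\|T_*f_R\|_{L^r(A_{R'})}+\|\nabla T_*f_R\|_{L^r(A_{R'})}\lesssim\min\Big\{\frac R{R'},\frac{R'}R\Big\}^n\|f_R\|_{q'}\qquad(\alpha\neq0).
\end{equation}
If $\alpha=0$, the symbol contains in addition a smoothly truncated multiple of $|\xi|^{-2}$. In that case we only use $|K_*(x)|\lesssim|x|^{2-N}$.

To decompose $T$, write $1=\sum_D\eta_D$ on $[0,\infty)$ with smooth $\eta_D\ge0$. Here $\eta_1$ is supported in $[0,2]$, and $\eta_D=\eta(\cdot/D)$ for $D\ge2$ with $\eta$ supported in $[\frac12,2]$. Recall that $\mathrm{p.v.}\frac1z=\int_0^\infty\sin(zy)\,dy$ in the sense of distributions. Thus $T=\sum_DT_D$, where $T_D$ has the radial symbol
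$$
m_D(t)=\sum_{j\in J}\frac{\zeta_j(t)(t-\kappa_j)}{\Pi(t)}\int_0^\infty\eta_D(y)\sin((t-\kappa_j)y)\,dy.
$$
The last integral is $O(D\jb{D(t-\kappa_j)}^{-2})$. Therefore
\begin{equation}\label{eq:mD}
T_Df=(2\pi)^{-\frac N2}\int_Im_D(t)\,t^d\,E_t[\hat f(t\,\cdot)]\,dt,\qquad\|m_D\|_{L^m(I)}\lesssim D^{1-\frac1m}\quad(1\le m\le\infty).
\end{equation}
By the asymptotics of Bessel functions, $E_t1(x)=\sum_\pm e^{\pm it|x|}B_\pm(t,x)$ with $|\partial_t^nB_\pm|\lesssim\jb x^{-d/2}$ for $t\in I$ and every $n$. Integrating by parts in $t$, we see that the kernel $K_D$ of $T_D$ is bounded by $C_n\jb x^{-d/2}\int\eta_D(y)\jb{y-|x|}^{-n}\,dy$. Hence, for every $n$,
\begin{equation}\label{eq:KD}
|K_D(x)|\lesssim D^{-d/2}\min\{\jb x/D,\,D/\jb x\}^n.
\end{equation}

The next lemma turns a trace estimate into an estimate for $T$.

\begin{lem}\label{lem:int}
Let $2<q<\infty$, $q\le r\le\infty$, $0\le\tau\le\frac1q$ and $\tau<\frac1r+\frac Nq-\frac d2$. Let $\Lambda$ be a linear operator with norm $\lesssim1$ on $L^1(A_R)$ and on $L^2(A_R)$. Suppose that, for some $\gamma\in(0,1]$,
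$$
\|\widehat{\Lambda g}(t\,\cdot)\|_{L^2(\Sp)}^2\lesssim\gamma R\|g\|_2^2\quad\text{for all }t\in I,\ g\in L^2(A_R).
$$
If $r>q$, suppose also that $\Lambda g$ always has degree at most $N^2\mu$. Then, uniformly in $\gamma$,
$$
\|T\Lambda g\|_{X_r}\lesssim R^{1/q}\,\gamma^\tau\mu^{\frac dq-\frac dr}\|g\|_{q'}.
$$
\end{lem}

\begin{proof}
Fix $R'$ and put $M=\max\{R,R'\}$ and $\Theta=\min\{D,\gamma R\}$. We call $D$ \emph{short} if $R/4\le R'\le4R$ and $D\le M$. Let $e_D=1$ if $D$ is short, and $e_D=\min\{D/M,M/D\}$ otherwise.

The function $\psi(t)=\|\widehat{\Lambda g}(t\,\cdot)\|_{L^2(\Sp)}$ satisfies $\|\psi\|_{L^2(I)}\lesssim\|g\|_2$ and $\|\psi\|_{L^\infty(I)}\lesssim(\gamma R)^{1/2}\|g\|_2$. By \eqref{eq:mD},
$$\|m_D\psi\|_{L^1(I)}\lesssim\Theta^{1/2}\|g\|_2,\qquad\|m_D\psi\|_{L^2(I)}\lesssim(D\Theta)^{1/2}\|g\|_2.$$
We obtain three estimates:
\begin{align*}
\|T_D\Lambda g\|_{L^2(A_{R'})}&\lesssim\min\{D,R'\}^{1/2}\,\Theta^{1/2}\|g\|_2,\\
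\|T_D\Lambda g\|_{L^\infty(A_{R'})}&\lesssim(\mu/R')^{d/2}\,\Theta^{1/2}\|g\|_2,\\
\|T_D\Lambda g\|_{L^\infty(A_{R'})}&\lesssim D^{-d/2}e_D^n\|g\|_1.
\end{align*}
The first follows from Plancherel's theorem and \eqref{eq:AH}. The second, which is needed only if $r>q$, follows from \eqref{eq:bern}. The third follows from \eqref{eq:KD}. We apply the Riesz--Thorin theorem with the weights $\frac2r$, $\frac2q-\frac2r$ and $1-\frac2q>0$. For every $n$, this yields
\begin{equation}\label{eq:piece}
\|T_D\Lambda g\|_{L^r(A_{R'})}\lesssim\Big(\frac\mu{R'}\Big)^{\frac dq-\frac dr}C_D\|g\|_{q'},\qquad
C_D:=\min\{D,R'\}^{\frac1r}\,\Theta^{\frac1q}D^{\frac dq-\frac d2}e_D^n.
\end{equation}
It remains to show that $\sum_DC_D\lesssim(R')^{\frac1r+\frac dq-\frac d2}R^{\frac1q}\gamma^\tau$. The terms that are not short add up to at most $C(R')^{\frac1r}(\gamma R)^{\frac1q}M^{\frac dq-\frac d2}$. This suffices since $M\ge R'$, $q>2$ and $\tau\le\frac1q$. For short $D$, the inequality $\Theta^{1/q}\le D^{1/q-\tau}(\gamma R)^\tau$ gives
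$$C_D\le D^{\frac1r+\frac Nq-\frac d2-\tau}(\gamma R)^\tau.$$
The exponent of $D$ is positive, and $R$, $R'$, $M$ are comparable. Summation over $D\le M$ proves the claim.
\end{proof}

We first deduce an estimate that involves no regularity. Put
$$
\nu(q):=\frac1q\quad\text{if }\alpha\ne0,\qquad\nu(q):=\frac Nq-\frac{N-3}2\quad\text{if }\alpha=0.
$$

\begin{thm}\label{thm:res1}
Assume (A1). Let $2<q<\frac{2(N+1)}{N-1}$ if $\alpha\ne0$, and $\frac{2(N+1)}{N-1}<q<\frac{2N}{N-2}$ if $\alpha=0$. Then $\nu(q)\ge\frac1q$ and
$$
\|\bR f_R\|_{X_q}\lesssim R^{\nu(q)}\|f_R\|_{q'}.
$$
\end{thm}

\begin{proof}
Let $\alpha\neq0$. For $T$ we apply Lemma \ref{lem:int} with $\Lambda=\mathrm{Id}$, $\gamma=1$, $r=q$ and $\tau=0$. For $T_*$ we apply \eqref{eq:nonres}, noting that $1-\frac2q<\frac2N$ and $\frac d2-\frac Nq<\frac1q$.

Let $\alpha=0$. Now $\frac1q<\frac d2-\frac Nq<\nu(q)$. The estimate \eqref{eq:piece} remains valid with the same choices, and the short terms sum to $O(1)$. Hence $\|Tf_R\|_{X_q}\lesssim R^{d/2-N/q}\|f_R\|_{q'}$. Since $|x|^{2-N}\in L^{q/2}_{\mathrm{loc}}$, the inequalities of Young and H\"older give
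$$
\|T_*f_R\|_{L^q(A_{R'})}\lesssim(RR')^{\frac Nq}\max\{R,R'\}^{2-N}\|f_R\|_{q'}\le(R')^{\frac Nq-\frac d2}R^{\nu(q)}\|f_R\|_{q'}.
$$
In the last step we used $N\ge3$.
\end{proof}

We now turn to periodic coefficients. Multiplication by $e^{ik\cdot x}$ replaces the sphere $t\Sp$ by $t\Sp-k$. Away from its two poles on the line $\R k$, this sphere is transversal to the rotation fields, and \eqref{eq:T2} improves the trace estimate. Near the poles, its tangential derivatives are close to rotation fields.

\begin{lem}\label{lem:bragg}
Let $\Gamma\in L^\infty(\R^N)$ satisfy (A3). For $g\in L^2(A_R)$, $Q\in\mathcal Q_\mu$ and $t\in I$ we have
$$
\big\|Q\,\widehat{\Gamma S_\lambda g}(t\,\cdot)\big\|_{L^2(\Sp)}^2\lesssim R\min\{1,\lambda/\mu\}\|g\|_2^2.
$$
\end{lem}

\begin{proof}
By \eqref{eq:T1} we may assume $\mu>\lambda$. Let $\|g\|_2=1$, $H=\widehat{S_\lambda g}$ and $b_k(\omega)=H(t\omega-k)$. In this proof, $\|\cdot\|$ is the norm of $L^2(\Sp)$. The Fourier series of $\Gamma$ converges in $L^2(B_R)$, so $\widehat{\Gamma S_\lambda g}(t\,\cdot)=\sum_kc_kb_k$ uniformly on $\Sp$. Since $\sum_k|c_k|^2\le\|\Gamma\|_\infty^2$, it is enough to prove
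\begin{equation}\label{eq:goal}
\sum_{k:\,c_k\ne0}\|Qb_k\|^2\lesssim R\lambda/\mu.
\end{equation}
By \eqref{eq:SQ} and \eqref{eq:T1}, we have $\|Qb_0\|^2\lesssim R\lambda^2/\mu^2$. From now on, all sums run over $k\ne0$ with $c_k\ne0$.

We apply \eqref{eq:T2} to $S_\lambda g$ and to $x_iS_\lambda g$, and \eqref{eq:T1} to $\Omega S_\lambda g$. With the derivatives of $H$ evaluated at $\xi=t\omega-k$, we get
\begin{equation}\label{eq:three}
\sum_k\int_\Sp w_k|b_k|^2\lesssim\lambda,\qquad
\sum_k\int_\Sp w_k|\nabla H|^2\lesssim R^2\lambda,\qquad
\sum_k\int_\Sp|\Omega H|^2\lesssim R\lambda^2.
\end{equation}
Given $\omega$, choose the sign so that $\pm\omega\cdot k\ge0$. Then
$$\xi=(t\mp|k|)\,\omega+(\pm|k|\omega-k),\qquad\big|\pm|k|\omega-k\big|\le\sqrt2\,|k|\,w_k(\omega).$$
Taking the wedge product with $\nabla H(\xi)$ and using \eqref{eq:gap}, we obtain
\begin{equation}\label{eq:tang}
|\nabla_\Sp b_k|=t\,|\omega\wedge\nabla H|\lesssim|\Omega H|+w_k|\nabla H|.
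\end{equation}
Fix a Lipschitz function $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $\eta>0$, put $\chi_k=\chi(w_k/\eta)$. Then $|\nabla_\Sp\chi_k|^2\lesssim\eta^{-3}w_k$, so \eqref{eq:three} and \eqref{eq:tang} yield
\begin{equation}\label{eq:split}
\sum_k\|(1-\chi_k)b_k\|^2\lesssim\frac\lambda\eta,\qquad
\sum_k\|\nabla_\Sp(\chi_kb_k)\|^2\lesssim R\lambda^2+\eta R^2\lambda+\frac\lambda{\eta^3}.
\end{equation}

If $\mu^2\ge R$, we take $\eta=\mu/R$. By \eqref{eq:SQ} and \eqref{eq:split},
$$
\sum_k\|Qb_k\|^2\lesssim\frac{R\lambda}\mu+\frac1{\mu^2}\Big(R\lambda^2+\mu R\lambda+\frac{R^3\lambda}{\mu^3}\Big)\lesssim\frac{R\lambda}\mu.
$$
If $\mu^2<R$, we take $\eta=\frac14R^{-1/2}$. Then $\chi_k$ is supported in two disjoint caps of radius $O(\eta)$, and Poincar\'e's inequality gives $\|\chi_kb_k\|\lesssim\eta\|\nabla_\Sp(\chi_kb_k)\|$. Since $\lambda<\mu<\sqrt R$, we deduce from \eqref{eq:split} that
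$$
\sum_k\|Qb_k\|^2\lesssim\sum_k\|b_k\|^2\lesssim\lambda^2+\lambda\sqrt R\lesssim R\lambda/\mu.
$$
This proves \eqref{eq:goal}.
\end{proof}

For exponents $q\le r$ and $\sigma\in(0,1)$ we define
\begin{equation}\label{eq:norms}
\|u\|_Y:=\|u\|_{X_r}+\sup_{\rho\neq\mathrm{Id}}\frac{\|Q_\rho u\|_{X_q}}{|\rho|^\sigma},\qquad
|g|_\sigma:=\|g\|_{q'}+\sup_{\rho\neq\mathrm{Id}}\frac{\|Q_\rho g\|_{q'}}{|\rho|^\sigma}.
\end{equation}

\begin{thm}\label{thm:res2}
Assume (A1) with $\alpha\ne0$, and let $\Gamma\in L^\infty(\R^N)$ satisfy (A3). Let $2<q\le r<\infty$ and
\begin{equation}\label{eq:cond}
\frac dq-\frac dr<\sigma<\min\Big\{\frac1q,\ \frac1r+\frac Nq-\frac d2\Big\}.
\end{equation}
Then $\|\bR(\Gamma g)\|_Y\lesssim R^{1/q}|g|_\sigma$ for all $g$ vanishing outside $A_R$.
\end{thm}

\begin{proof}
The moment bound in Lemma \ref{lem:ang} and Jensen's inequality give $\|S_\lambda g-g\|_{q'}\lesssim\lambda^{-\sigma}|g|_\sigma$. Hence $S_\lambda^2g\to g$ in $L^{q'}$, and telescoping yields
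\begin{equation}\label{eq:LP}
g=\sum_\lambda(S_\lambda+S_{\lambda/2})P_\lambda g,\qquad\|P_\lambda g\|_{q'}\lesssim\lambda^{-\sigma}|g|_\sigma.
\end{equation}
Choose $\tau$ strictly between $\sigma$ and the minimum in \eqref{eq:cond}. By Lemma \ref{lem:bragg}, for $Q\in\mathcal Q_\mu$ we may apply Lemma \ref{lem:int} to $\Lambda=Q\Gamma(S_\lambda+S_{\lambda/2})$ with $\gamma=\min\{1,\lambda/\mu\}$. We use the exponents $(q,r)$ if $Q=P_\mu$, and $(q,q)$ if $Q=Q_\rho$. Since $Q$ commutes with $T$ and $\sum_\lambda\min\{1,\lambda/\mu\}^\tau\lambda^{-\sigma}\lesssim\mu^{-\sigma}$, we find
\begin{align*}
\|P_\mu T(\Gamma g)\|_{X_r}&\lesssim R^{1/q}\mu^{\frac dq-\frac dr-\sigma}|g|_\sigma,\\
\|Q_\rho T(\Gamma g)\|_{X_q}&\lesssim R^{1/q}\mu^{-\sigma}|g|_\sigma\qquad(|\rho|\le1/\mu).
\end{align*}
The first bound is summable in $\mu$ and controls $\|T(\Gamma g)\|_{X_r}$. This also takes care of the differences with $|\rho|>1$. For $|\rho|\le1$ we use the second bound with $\mu$ comparable to $1/|\rho|$. Thus $\|T(\Gamma g)\|_Y\lesssim R^{1/q}|g|_\sigma$.

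It remains to consider $T_*$. Condition \eqref{eq:cond} implies
\begin{equation}\label{eq:cons}
\frac d2-\frac Nr<\frac1q,\qquad\sigma+\frac d2-\frac Nq<\frac1r\le\frac1q.
\end{equation}
Adding the two strict inequalities gives $\frac1{q'}-\frac1r<\frac2{N+1}$. So \eqref{eq:nonres} applies with both $r$ and $q$ as the target exponent. Together with \eqref{eq:diff}, it gives
$$
\|T_*(\Gamma g)\|_{X_r}\lesssim R^{\frac d2-\frac Nr}\|g\|_{q'},\qquad
\|Q_\rho T_*(\Gamma g)\|_{X_q}\lesssim\min\{1,R|\rho|\}\,R^{\frac d2-\frac Nq}\|g\|_{q'}.
$$
We conclude by $\min\{1,R|\rho|\}\le(R|\rho|)^\sigma$ and \eqref{eq:cons}.
\end{proof}

\section{Existence of solutions via a fixed point argument}\label{sec:ex}

We begin with the choice of exponents. For $0<s<4/d$, clearing denominators shows that
\begin{equation}\label{eq:alg}
\begin{gathered}
s>s_S\iff\frac s{s+2}<s-\frac2d,\qquad
s>s_\per\iff\frac{(N-2)s}{2N-s}<s-\frac2d,\\
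\frac{(N-2)s}{2N-s}<\frac s{s+2}.
\end{gathered}
\end{equation}
For the second equivalence, note that the polynomial defining $s_\per$ equals $-8(N-2)/d\le0$ at $s=4/d$. The polynomial defining $s_S$ equals $4d/(d+2)^2>0$ at $s=p_M-2<4/d$. Together with \eqref{eq:alg}, this proves $\frac{2N}{N-1}\le p_\per<p_S<p_M$.

In each case of Theorem \ref{thm:main} we now fix $s\le p-2$ and exponents $q,r$.

\smallskip
\emph{Case (i).} Take $s_\per<s<4/d$. By \eqref{eq:alg} there is a $\theta$ with
$$
\frac{(N-2)s}{2N-s}<\theta<\min\Big\{s-\frac2d,\ \frac s{s+2}\Big\}.
$$
If $N=2$, the lower bound is $0$, and we also require $\theta<(s-2)/10$. Put $q=2/(1-\theta)$ and $r=s/\theta$, so that $2<q<s+2<r$. The two inequalities
$$\frac dq-\frac dr<\frac1r+\frac Nq-\frac d2,\qquad\frac dq-\frac dr<\frac1q$$
are equivalent to $(N-2)s<\theta(2N-s)$ and $(N-2)s<\theta(2d+(N-2)s)$, respectively. The first holds by the choice of $\theta$, and it implies the second because $ds>2$. We can therefore fix $\sigma$ satisfying \eqref{eq:cond}. Let $Y$ be given by \eqref{eq:norms}.

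\emph{Case (ii).} Take $s_S<s<4/d$, $q=r=s+2$ and $Y=X_q$.

\emph{Case (iii).} Take $4/d<s<4/(N-2)$, $q=r=s+2$ and $Y=X_q$.

\smallskip
In all three cases $q$ is admissible in Theorem \ref{thm:res1}, and
\begin{equation}\label{eq:exp}
r>\frac{2N}d,\qquad\frac sr+\frac1q=\frac1{q'},\qquad\delta:=\frac{d(s+1)}2-\frac N{q'}-\nu(q)>0.
\end{equation}
Indeed, $\delta=\frac d2\big(s-\frac2d-(1-\frac2q)\big)$ if $\alpha\ne0$, and $\delta=\frac{ds}2-2$ if $\alpha=0$.

Let $Z$ be the space with norm $\|f\|_Z=\sum_RR^{\nu(q)}\|f_R\|_{q'}$. By Theorem \ref{thm:res1}, the series $\bR f=\sum_R\bR f_R$ defines a bounded operator $Z\to X_q$, and $L\bR f=f$ in the sense of distributions.

Finally, let $\tilde F(z)=F(\max\{-1,\min\{z,1\}\})$. By (A2) and $s\le p-2$, we have for all $y,z\in\R$
\begin{equation}\label{eq:Ft}
|\tilde F(z)|\lesssim|z|,\qquad|\tilde F(y)-\tilde F(z)|\lesssim(|y|+|z|)^s|y-z|.
\end{equation}

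\begin{thm}\label{thm:ex}
Under the assumptions of Theorem \ref{thm:main}, for every sufficiently small $h\in\mathcal H$ there is a real $u_h\in Y$ such that $\|u_h\|_Y\lesssim\|h\|$, $\Gamma\tilde F(u_h)\in Z$ and
\begin{equation}\label{eq:fix}
u_h=\phi_h+\bR(\Gamma\tilde F(u_h)).
\end{equation}
\end{thm}

\begin{proof}
By \eqref{eq:exp}, \eqref{eq:Ft} and H\"older's inequality,
\begin{equation}\label{eq:nl}
R^{\nu(q)}\|\tilde F(u)-\tilde F(v)\|_{L^{q'}(A_R)}\lesssim R^{-\delta}\big(\|u\|_{X_r}+\|v\|_{X_r}\big)^s\|u-v\|_{X_q}.
\end{equation}
In particular $\Gamma\tilde F(u)\in Z$ for $u\in Y$. Put $\mathcal N(u)=\bR(\Gamma\tilde F(u))$. Summing over $R$, we get
\begin{equation}\label{eq:contr}
\|\mathcal N(u)-\mathcal N(v)\|_{X_q}\lesssim(\|u\|_Y+\|v\|_Y)^s\|u-v\|_{X_q}.
\end{equation}
We claim that $\|\mathcal N(u)\|_Y\lesssim\|u\|_Y^{1+s}$. In cases (ii) and (iii) this is \eqref{eq:contr} with $v=0$. In case (i) we use \eqref{eq:nl} with $v=0$ and with $v=u\circ\rho$. Since $A_R$ is invariant under rotations, this gives
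\begin{equation}\label{eq:nlreg}
R^{1/q}\,|\tilde F(u)_R|_\sigma\lesssim R^{-\delta}\|u\|_Y^{1+s}.
\end{equation}
The claim then follows from Theorem \ref{thm:res2} by summation over $R$.

We have $Q_\rho\phi_h=\phi_{Q_\rho h}$ and $\|Q_\rho h\|_{C^{N-1}}\lesssim|\rho|\|h\|$. So \eqref{eq:herg} gives $\|\phi_h\|_Y\le C_0\|h\|$. By Fatou's lemma, the set of real $u$ with $\|u\|_Y\le2C_0\|h\|$ is complete for the metric of $X_q$. If $\|h\|$ is small, the map $u\mapsto\phi_h+\mathcal N(u)$ sends this set into itself and is a contraction by \eqref{eq:contr}. Its fixed point is $u_h$.
\end{proof}

By \eqref{eq:fix}, the function $u_h$ determines $\phi_h$ and hence $h$. So the $u_h$ are pairwise distinct.

\section{Qualitative properties of solutions}\label{sec:qual}

In the first two subsections, $u=u_h$ is given by Theorem \ref{thm:ex} and $f=\Gamma\tilde F(u)$.

\subsection{Regularity of solutions}

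\begin{prop}\label{prop:reg}
We have $\|u\|_{W^{4,m}(\R^N)}\le C_m\|h\|$ for $\frac{2N}{N-1}<m<\infty$. In particular, $u\in C^{3,\gamma}(\R^N)$ for all $\gamma\in(0,1)$, and $u$ solves \eqref{eq:gen} if $\|h\|$ is small.
\end{prop}

\begin{proof}
Choose $C_1$ with $\Pi+C_1\ge1$. By Mikhlin's theorem, $(L+C_1)^{-1}$ maps $L^m$ boundedly into $W^{4,m}$ for $1<m<\infty$. We have $(L+C_1)u=f+C_1u$ and $|f|\lesssim|u|$. Hence $\|u\|_{W^{4,m}}\lesssim\|u\|_m$ whenever $u\in L^m$. The embedding $X_r\subset L^m$ gives the assertion for $\frac{2N}d<m\le r$. Finitely many applications of Sobolev's embedding then give $\|u\|_\infty\lesssim\|h\|$, and thus the assertion for all larger $m$. H\"older regularity follows from Morrey's embedding. For small $\|h\|$ we have $|u|\le1$, so that $\tilde F(u)=F(u)$.
\end{proof}

\subsection{Decay and farfield expansion}

\begin{prop}\label{prop:far}
The function $u$ satisfies \eqref{eq:far}.
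\end{prop}

\begin{proof}
Let $g\in Z$ be real. By \eqref{eq:AH} and $\nu(q)\ge1/q$, the series $\hat g(\kappa_j\,\cdot)=\sum_R\widehat{g_R}(\kappa_j\,\cdot)$ converges in $L^2(\Sp)$, and its norm is $\lesssim\|g\|_Z$. If $N=3$ and $\alpha=0$, then $\nu(q)=3/q$, so that also $\|g\|_1\lesssim\|g\|_Z$. Thus $g\mapsto\bR g-\Real U_g$ is bounded from $Z$ to $X_2$. Since $C_c^\infty(\R^N)$ is dense in $Z$, it follows from \eqref{eq:fartest} that
$$\frac1R\int_{B_R}|\bR g-\Real U_g|^2\to0.$$
For $g=f$ this is the first part of \eqref{eq:far}.

By \eqref{eq:herg}, the farfield of $u$ is therefore $W_b$ with $b_j=\gamma_j\hat f(\kappa_j\,\cdot)+i\gamma_j'h_j$, where $\gamma_j,\gamma_j'$ are nonzero real constants. If $N=3$ and $\alpha=0$, there is an additional term $b_0/|x|$ with $b_0\in\R$; otherwise put $b_0=0$. The frequencies $0$ and $\pm\kappa_j$ are distinct, so
$$
\lim_{R\to\infty}\frac1R\int_{B_R}u^2=\frac12\sum_{j\in J}\|b_j\|_{L^2(\Sp)}^2+4\pi b_0^2.
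$$
Both $\hat f(\kappa_j\,\cdot)$ and $h_j$ turn into their complex conjugates under $\omega\mapsto-\omega$. Their scalar product is therefore real, and
$$\|b_j\|_{L^2(\Sp)}^2=\gamma_j^2\|\hat f(\kappa_j\,\cdot)\|_{L^2(\Sp)}^2+(\gamma_j')^2\|h_j\|_{L^2(\Sp)}^2.$$
This gives the second part of \eqref{eq:far}.
\end{proof}

\begin{prop}\label{prop:dec}
If $N=2$ and (i) holds, then $\|u\|_{X_\infty}\lesssim\|h\|$.
\end{prop}

\begin{proof}
Here $2<s<4$ and $\theta<(s-2)/10$. Hence $\theta<\frac15$ and $2\theta<\delta=(s-2-\theta)/2$. The number $\tau:=\frac1q-\theta=(1-3\theta)/2$ satisfies
$$\theta<\tau<\frac2q-\frac12,\qquad\tau<\frac1q-\frac1r<\sigma.$$
So Lemma \ref{lem:int} applies with this $\tau$ and the exponents $(q,\infty)$.

Let $g=\tilde F(u)_R$. We use \eqref{eq:LP} and Lemma \ref{lem:bragg} as in the proof of Theorem \ref{thm:res2}. Now $\sum_\lambda\min\{1,\lambda/\mu\}^\tau\lambda^{-\sigma}\lesssim\mu^{-\tau}$, and we obtain
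$$
\|P_\mu T(\Gamma g)\|_{X_\infty}\lesssim R^{1/q}\mu^\theta|g|_\sigma.
$$
For $\mu>R^2$ we take instead $\Lambda=P_\mu\Gamma$. By \eqref{eq:SQ} and \eqref{eq:T1}, every $v\in L^2(A_R)$ satisfies $\|P_\mu\hat v(t\,\cdot)\|_{L^2(\Sp)}^2\lesssim\mu^{-2}R^3\|v\|_2^2$. So $\gamma=(R/\mu)^2$ is admissible in Lemma \ref{lem:int}, and
$$
\|P_\mu T(\Gamma g)\|_{X_\infty}\lesssim R^{1/q}(R^2/\mu)^\tau\mu^\theta\|g\|_{q'}.
$$
Summation over $\mu$ gives $\|T(\Gamma g)\|_{X_\infty}\lesssim R^{1/q+2\theta}|g|_\sigma$. By \eqref{eq:nonres} we also have $\|T_*(\Gamma g)\|_{X_\infty}\lesssim R^{1/2}\|g\|_{q'}$, where $\frac12=\frac1q+\frac\theta2$. In view of \eqref{eq:nlreg},
$$\|\bR f\|_{X_\infty}\lesssim\sum_RR^{2\theta-\delta}\|h\|^{1+s}\lesssim\|h\|^{1+s}.$$
The claim follows from \eqref{eq:fix} and \eqref{eq:herg}.
\end{proof}

Theorem \ref{thm:ex} and Propositions \ref{prop:reg}, \ref{prop:far} and \ref{prop:dec} together prove Theorem \ref{thm:main}.

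\subsection{Vanishing of the farfield in the resonant case}

\begin{proof}[Proof of Theorem \ref{thm:non}]
Put $m=p-1>1$ and write $x=(x_1,x')$. Constants may now depend on $\|u\|_\infty$. For $R\ge1$, let
$$
\Psi(x)=\exp\Big(-\big(1+R^{-4}x_1^2+R^{-2}|x'|^2\big)^{1/2}\Big).
$$
Then $\int\Psi=CR^{N+1}$ and $|\partial_1^i\nabla_{x'}^n\Psi|\lesssim R^{-2i-n}\Psi$. On each ball of fixed radius, $\Psi$ is comparable to a constant, uniformly in $R$. We have
$$(-\Delta-a_1)\big(\cos(\kappa_1x_1)\Psi\big)=2\kappa_1\sin(\kappa_1x_1)\partial_1\Psi-\cos(\kappa_1x_1)\Delta\Psi,$$
and hence $|L(\cos(\kappa_1x_1)\Psi)|\lesssim R^{-2}\Psi$. Testing the equation with the Schwartz function $\cos(\kappa_1x_1)\Psi$ gives
\begin{equation}\label{eq:test}
\int\cos^2(\kappa_1x_1)|u|^m\Psi\lesssim R^{-2}\int|u|\Psi.
\end{equation}

Next we remove the factor $\cos^2(\kappa_1x_1)$. The interior elliptic estimate (see \cite[Proposition 5.1]{BCM}) states that
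$$\|u\|_{W^{4,m}(B_1(y))}\lesssim\|u\|_{L^m(B_2(y))}+\|Lu\|_{L^m(B_2(y))}$$
uniformly in $y$. Since $|Lu|\lesssim|u|$, it yields $\int|\partial_1u|^m\Psi\lesssim\int|u|^m\Psi<\infty$. We apply the one-dimensional Sobolev inequality on each period interval in $x_1$. For $0<\eta<1$ this gives
$$
\int_{\{|\cos(\kappa_1x_1)|<\eta\}}|u|^m\Psi\lesssim\eta\int\big(|u|^m+|\partial_1u|^m\big)\Psi\lesssim\eta\int|u|^m\Psi.
$$
For a small $\eta$ independent of $R$, we conclude that $\int|u|^m\Psi\lesssim\int\cos^2(\kappa_1x_1)|u|^m\Psi$.

Now \eqref{eq:test} and H\"older's inequality imply $\int|u|^m\Psi\lesssim R^{N+1-2m'}$. Since $\Psi\gtrsim1$ on $B_R$, another application of H\"older's inequality gives
$$
\int_{B_R}|u|\lesssim R^{N+\frac1m-\frac2{m-1}}=o\big(R^{\frac{N+1}2}\big).
$$
Indeed, with $s=m-1$, the inequality $\frac d2+\frac1m<\frac2{m-1}$ reads $(N-1)s^2+(N-3)s-4<0$, which is the assumption $p<p_S$.

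By the hypothesis on $u-W_b$ and the Cauchy--Schwarz inequality, it follows that $\int_{B_R}|W_b|=o(R^{(N+1)/2})$. On the other hand, choose $\psi_j$ on $\Sp$ with $|\psi_j|\le1$ and $\psi_jb_j=|b_j|$. Integration in polar coordinates shows that
$$
R^{-\frac{N+1}2}\int_{B_R}W_b(x)\,e^{-i(\kappa_j|x|-\frac{N-3}4\pi)}\,\psi_j\big(\tfrac x{|x|}\big)\,dx\longrightarrow\frac{\|b_j\|_{L^1(\Sp)}}{N+1}.
$$
Hence $b_j=0$ for all $j\in J$.
\end{proof}

\end{document}
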